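\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\di}{div}
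\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Invariance of plurigenera with a non-K\"ahler central fiber]{Invariance of plurigenera for families with a non-K\"ahler central fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the invariance of plurigenera for arbitrary deformations of Moishezon and Fujiki manifolds that satisfy a codimension three condition on a minimal model and a negativity condition on exceptional divisors. Nothing is assumed about the total space or the other fibers. This gives cases of a conjecture of Koll\'ar. In particular, being of general type is a deformation invariant of compact complex manifolds with $b_2=1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi:X\to\De$ be a smooth family of compact complex manifolds over a disc, and put $P_m(X_t)=h^0(X_t,mK_{X_t})$. Siu proved that $P_m(X_t)$ does not depend on $t$ when $\pi$ is projective (see \cite{Siu98,Siu02}, and \cite{Pau07,Tak07,LW22} for twisted and singular versions). The same is now known when all the fibers are Moishezon \cite{RT22}, when $X$ is K\"ahler \cite{LPWZ26}, and when all the fibers are K\"ahler \cite{HL26}. It is false for arbitrary families \cite{Nak75}.

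Plurigenera are bimeromorphic invariants, so one would like to assume only that $X_0$ is bimeromorphic to a projective or K\"ahler manifold. The results above do not cover this situation, because a Moishezon manifold can have arbitrarily small deformations outside Fujiki's class $\mathcal C$ (see \cite{Cam91,LP92}). Koll\'ar showed that this does not happen when $X_0$ is projective and of general type, and he conjectured that projectivity is unnecessary (see \cite{Kol21} and \cite[Conjecture 4]{Kol22}). For smooth families his conjecture reads as follows.

\begin{conjecture}\label{conj}
If $X_0$ is of general type, then so are the other fibers, and they have the same plurigenera.
\end{conjecture}

The known methods stop at their first step. Siu's induction needs a positive line bundle on $X$, whose existence is essentially the conclusion. The arguments of \cite{Kol21,HL26} deform a minimal model program of $X_0$, which is not available when $X_0$ is not K\"ahler. We compare $X_0$ with its canonical model directly, without factoring the map between them.

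Two notions enter the statements. For a bimeromorphic map $g:X_0\dashrightarrow Y$, let $T(g)\subset Y$ be the total transform of the indeterminacy locus of $g$. A finite set of prime divisors on $X_0$ is \emph{negative} if each nonzero effective $\Rr$-divisor $D$ supported on it has a component $E$ such that $D|_E$ is not pseudo-effective. The empty set is negative.

\begin{theorem}\label{thm: general type}
Let $\pi:X\to\De$ be a smooth family of compact complex manifolds. Assume that $X_0$ is of general type, and let $g:X_0\dashrightarrow Y$ be the map to its canonical model. Suppose that
\begin{enumerate}
\item[(a)] $\codim_YT(g)\geq3$, and
\item[(b)] the prime divisors of $X_0$ which are mapped into $T(g)$ form a negative set.
\end{enumerate}
Then every $X_t$ is of general type, and $P_m(X_t)=P_m(X_0)$ for all $m\geq1$ and $t\in\De$.

Condition {\rm(a)} holds automatically if $X_0$ is spin, if $Y$ has no uniruled subvariety of codimension two, or if $g$ contracts no divisor.
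\end{theorem}

The indeterminacy locus need not be known in order to apply the theorem.

\begin{corollary}\label{cor: cases}
Conjecture \ref{conj} holds in each of the following cases.
\begin{enumerate}
\item The map $g$ contracts no divisor. This is the case if $X_0$ has Picard number one.
\item $X_0$ is spin, and the $g$-exceptional divisors are smooth and pairwise disjoint.
\item $X_0$ is spin, and $K_{X_0}|_E$ is not pseudo-effective for any $g$-exceptional prime divisor $E$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor: b2}
Let $X\to S$ be a smooth family of compact complex manifolds with $b_2=1$ over a connected complex space. If one fiber is of general type, then all the fibers are of general type and have the same plurigenera.
\end{corollary}

Theorem \ref{thm: general type} comes from a stability criterion for Moishezon manifolds which does not involve the canonical bundle. It is classical that deformations descend along a bimeromorphic \emph{morphism} onto a space with rational singularities (see \cite[11.4]{KM92}). The following theorem allows the map to be meromorphic.

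\begin{theorem}\label{thm: stability}
Let $\pi:X\to\De$ be a smooth family of compact complex manifolds. Let $g:X_0\dashrightarrow Y$ be a bimeromorphic map to a projective variety with rational singularities, satisfying {\rm(a)} and {\rm(b)}. Suppose that $H^2(X_0,\Oo_{X_0})=0$, or that some line bundle on $X$ agrees over $Y\setminus T(g)$ with the pull-back of an ample line bundle on $Y$. Then $X_t$ is Moishezon for all $t$ near $0$.
\end{theorem}

Our last result allows any nonnegative Kodaira dimension and any base, reduced or not. A \emph{good model} of $X_0$ is a normal compact complex space $Y$, bimeromorphic to $X_0$, with canonical singularities and semi-ample $K_Y$. If $p:W\to X_0$ and $q:W\to Y$ form a common resolution, we call $q(\Supp(p^*K_{X_0}-q^*K_Y))$ the \emph{non-crepant locus}.

\begin{theorem}\label{thm: class C}
Let $\pi:X\to S$ be a smooth family of compact complex manifolds over a complex space. Assume that $X_0$ is in class $\mathcal C$ and has a good model $Y$ whose non-crepant locus $T$ has codimension at least three. Suppose that $K_{X_0}|_E$ is not pseudo-effective for any prime divisor $E\subset X_0$ mapped into $T$. Then for each $m\geq1$, every section of $mK_{X_0}$ extends to a neighborhood of $X_0$. Near $0$, the sheaf $\pi_*\omega_{X/S}^{\otimes m}$ is locally free and commutes with base change.
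\end{theorem}

The closest earlier result with a hypothesis on one fiber in class $\mathcal C$ is due to Levine \cite{Lev83}, who extended pluricanonical forms with smooth zero divisor. In Theorem \ref{thm: class C} the canonical bundle need not be nef, and no condition is put on the singularities of the pluricanonical divisors. We use Levine's cyclic cover. The principle that a square-integrable obstruction vanishes is due to Cao and P\u aun \cite{CP20} for a K\"ahler central fiber. Hu and Liu \cite{HL26} apply it after showing, by the minimal model program, that the obstruction comes from a good model. Here we obtain the latter fact from depth, in the manner of Schlessinger \cite{Sch71}, and prove the principle in class $\mathcal C$ by a short topological argument.

We do not prove Conjecture \ref{conj} in full. In dimension at most three, condition (a) forces $g$ to be a morphism, so the new cases have dimension at least four. Section \ref{subsec: further} describes what remains.

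The paper is organized as follows. Section \ref{sec: 2} collects the background. Section \ref{sec: 3} studies $T(g)$ and negative sets of divisors. Section \ref{sec: 4} proves the comparison of first cohomology groups on which all the theorems rest. Section \ref{sec: 5} extends line bundles and sections, and contains the proofs of the results above.

\section{Good models of non-K\"ahler manifolds}\label{sec: 2}

\subsection{Notation and conventions}
A smooth family is a proper smooth morphism with connected fibers. Their dimension is denoted by $n$. A modification is a proper bimeromorphic morphism. A compact manifold is Moishezon (resp.\ in class $\mathcal C$) if it is bimeromorphic to a projective (resp.\ K\"ahler) manifold. Manifolds in class $\mathcal C$ satisfy the Hodge decomposition. A manifold is of general type if its canonical bundle is big, and then it is Moishezon.

We use additive notation for line bundles. A class on a prime divisor $E$ is pseudo-effective if its pull-back to a K\"ahler resolution of $E$ is pseudo-effective. This is a closed condition. The discrepancy of a divisor $P$ over $Y$ is denoted by $a(P,Y)$. All cohomology groups are analytic.

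For a family over $\De$ and an open set $V\subset X_0$, we write $V^{(k)}$ for the complex space $(V,\Oo_X/(t^{k}))$.

\subsection{The fixed part}\label{subsec: fixed}
Let $M$ be a compact manifold with a good model $g:M\dashrightarrow Y$. Take a common resolution $p:W\to M$, $q:W\to Y$, and write
\[
K_W=p^*K_M+J=q^*K_Y+R,\qquad F=R-J,
\]
where $J\geq0$ is $p$-exceptional and $R\geq0$ is $q$-exceptional. Thus $p^*K_M=q^*K_Y+F$.

Let $r$ be sufficiently divisible. The fixed part of $|rK_W|$ is $rR$, and it contains $rJ$. Hence $F\geq0$, and both $F$ and $J$ are $q$-exceptional. In particular, every $p$-exceptional divisor is $q$-exceptional. Moreover, $p^*|rK_M|=q^*|rK_Y|+rF$. If $\mathbf B$ is the base locus of $|rK_M|$, then
\begin{equation}\label{eq: base locus}
p^{-1}(\mathbf B)=\Supp F.
\end{equation}
We put
\[
N=p_*F=\sum_E\sigma_EE.
\]
The system $|r(K_M-N)|$ has no fixed component. Therefore
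\begin{equation}\label{eq: movable}
(K_M-N)|_E\ \text{is pseudo-effective for every prime divisor } E\subset M.
\end{equation}

If $M$ is of general type, its canonical model exists by \cite{BCHM10}, applied to a projective model of $M$. It is a projective good model with $K_Y$ ample, and $g$ is holomorphic outside $\mathbf B$.

\subsection{Results used in the proofs}
Canonical singularities are rational, and they are Gorenstein outside a subset of codimension three. Terminal singularities are smooth outside a subset of codimension three. Rational singularities are Cohen--Macaulay. If $Y$ has canonical singularities, then each reflexive power $\omega_Y^{[m]}$ is Cohen--Macaulay, being locally a summand of the structure sheaf of the index one cover. For these facts see \cite[Chapter 5]{KM98}.

\begin{theorem}[{Scheja, see \cite[Chapter II, \S3]{BS76}}]\label{thm: depth}
Let $Y$ be an irreducible complex space, $\Ff$ a Cohen--Macaulay sheaf with support $Y$, and $T\subset Y$ an analytic subset of codimension at least three. Then $H^i_{T\cap U}(U,\Ff)=0$ for $i\leq2$ and every open set $U\subset Y$.
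\end{theorem}

\begin{theorem}[{Deligne, see \cite[\S8.4]{Voi02}}]\label{thm: Deligne}
Let $Q$ be a compact K\"ahler manifold of dimension $n$ and $\Sigma$ a simple normal crossing divisor. Then $H^j(Q,\Omega^n_Q(\log\Sigma))\to H^{n+j}(Q\setminus\Sigma,\Cc)$ is injective for all $j$.
\end{theorem}

\begin{theorem}[{\cite[Main Theorem 1.2(i)]{RT22}}]\label{thm: RT}
If all the fibers of a smooth family over a disc are Moishezon, then their plurigenera are constant.
\end{theorem}

We also use Grauert's comparison and base change theorems (see \cite[Chapters III and VI]{BS76}), and the following case of relative Kawamata--Viehweg vanishing (see \cite[\S3]{Nak87}). If $q:W\to Y$ is a projective modification with $W$ smooth, and $L$ is a $q$-numerically trivial line bundle, then $R^1q_*(K_W+L)=0$.

\section{Indeterminacy loci and negative divisors}\label{sec: 3}

\subsection{The transform of the indeterminacy locus}
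Let $g:M\dashrightarrow Y$ be a bimeromorphic map from a compact manifold to a normal projective variety. Let $\Ind(g)\subset M$ be the set where $g$ is not holomorphic.

\begin{definition}
For a common resolution $p:W\to M$, $q:W\to Y$, we set $T(g)=q(p^{-1}(\Ind(g)))$. This set can be computed on the graph of $g$, so it does not depend on $W$.
\end{definition}

Choose $p$ to be an isomorphism outside $\Ind(g)$. For any proper closed subvariety $T\supset T(g)$ of $Y$, the map $p$ identifies $q^{-1}(Y\setminus T)$ with the Zariski open set
\[
V_T=M\setminus p(q^{-1}(T)).
\]
Hence $g:V_T\to Y\setminus T$ is a modification.

\begin{lemma}\label{le: uniruled}
Every irreducible component of $T(g)$ is uniruled.
\end{lemma}
\begin{proof}
We may take $p$ to be a composition of blow-ups with smooth centers. Its fibers are then rationally chain connected. For $x\in\Ind(g)$, the set $q(p^{-1}(x))$ is not a point, so it is covered by rational curves. Thus every point of $T(g)$ lies on a rational curve contained in $T(g)$. If the point lies on only one component, so does the curve.
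\end{proof}

The next lemma uses the smoothness of $M$ through the integrality of discrepancies.

\begin{lemma}\label{le: codim two}
Let $M$ be of general type and let $Y$ be its canonical model. If $B$ is a component of $q(\Supp F)$ of codimension two, then $B$ is the image of a prime divisor $E\subset M$ with $\sigma_E=1$. Moreover, $M$ contains a rational curve on which $K_M$ has odd degree.
\end{lemma}
\begin{proof}
By \cite[Corollary 1.4.3]{BCHM10} there is a projective crepant birational morphism $Y'\to Y$ with $Y'$ terminal. Let $g':M\dashrightarrow Y'$ be the induced map. Take $W$ projective with a morphism $q':W\to Y'$. As $Y'$ is also a good model, $F$ is $q'$-exceptional.

Choose a component $F_0$ of $F$ with $q(F_0)=B$. Then $B'=q'(F_0)$ has codimension two, and $Y'$ is smooth at its general point. Let $P$ be the divisor over $Y'$ obtained by blowing up the generic point of $B'$. We may assume that $P\subset W$. Then
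\[
0\leq\mult_PF=a(P,Y')-a(P,M)=1-a(P,M).
\]
As $M$ is smooth, $a(P,M)$ is $0$ or $1$. If it is $0$, then $P$ is a divisor on $M$ with $\sigma_P=1$, as required.

Suppose that $a(P,M)=1$. Then $C=p(P)$ has codimension two, and $C\not\subset\mathbf B$ by \eqref{eq: base locus}. So $g$ is holomorphic at a general point $x\in C$, and $C$ dominates $B$.

We claim that $g'$ is holomorphic at $x$. Otherwise the graph of $g'$ contains a prime divisor which dominates $C$. Its fiber over $x$ embeds as a curve in the fiber of $Y'\to Y$ over $g(x)$. Its image in $Y'$ therefore dominates $B$ with fibers of positive dimension, so this image is a divisor on $Y'$. That divisor is exceptional over $M$. This is impossible, since every $p$-exceptional divisor is $q'$-exceptional.

The point $g'(x)$ is a general point of $B'$, so $Y'$ is smooth there. The Jacobian divisor of $g'$ near $x$ is $N$, and $x\notin\Supp N$. Hence $g'$ is a local isomorphism at $x$. The fibers of $q'$ are connected, so $q'^{-1}(g'(x))\subset p^{-1}(x)$. The left side meets $F_0$, whereas the right side is disjoint from $\Supp F$ by \eqref{eq: base locus}. This contradiction proves the first assertion.

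Let $S\subset Y'$ be a general complete intersection surface. Both $S$ and $\tilde S=q'^{-1}(S)$ are smooth, so $\tilde S\to S$ is a composition of point blow-ups. Its exceptional curves $e_i$ are rational, and their intersection matrix is unimodular. We have $F|_{\tilde S}=\sum f_ie_i$ with $f_i\in\Zz$, and $f_i=1$ for the components of $P\cap\tilde S$. By unimodularity, the numbers $F\cdot e_i=K_M\cdot p_*e_i$ cannot all be even.
\end{proof}

\begin{corollary}\label{cor: condition a}
Let $M$ be of general type with canonical model $g:M\dashrightarrow Y$. Then $\codim T(g)\geq3$ if $M$ is spin, if $g$ contracts no divisor, or if $Y$ has no uniruled subvariety of codimension two.
\end{corollary}
\begin{proof}
Since $\Ind(g)\subset\mathbf B$, we have $T(g)\subset q(\Supp F)$, and the latter has codimension at least two. On a spin manifold $K_M$ has even degree on every curve. Now apply Lemmas \ref{le: uniruled} and \ref{le: codim two}.
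\end{proof}

\subsection{Negative sets and polar parts}
Let $E_1,\dots,E_s$ be prime divisors on a manifold $M$ in class $\mathcal C$, with union $\mathbf E$. For a line bundle $L$, let $L(*\mathbf E)$ be the sheaf of meromorphic sections with poles only along $\mathbf E$. A \emph{polar part} of $L$ along $\mathbf E$ is a global section of $L(*\mathbf E)/L$.

A nonzero polar part lies in $L(D)/L$ for a smallest effective divisor $D\neq0$ supported on $\mathbf E$. By minimality, its image in $L(D)/L(D-E)$ is nonzero for each component $E$ of $D$. Hence
\begin{equation}\label{eq: polar}
(L+D)|_E\ \text{is pseudo-effective for every component } E \text{ of } D.
\end{equation}

\begin{lemma}\label{le: no polar parts}
Suppose that $\{E_1,\dots,E_s\}$ is negative. For any line bundle $L_1$ on $M$ there is an effective divisor $G$ supported on $\mathbf E$ such that $L_1+G$ has no nonzero polar part along $\mathbf E$.
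\end{lemma}
\begin{proof}
We may assume $s\geq1$. In the simplex of divisors $D=\sum d_iE_i$ with $d_i\geq0$ and $\sum d_i=1$, let $O_i$ be the open set where $D|_{E_i}$ is not pseudo-effective. Negativity says that the face spanned by $\{E_i\}_{i\in I}$ is covered by $\{O_i\}_{i\in I}$ for each $I$. By the Knaster--Kuratowski--Mazurkiewicz lemma for open sets, $\bigcap_iO_i\neq\emptyset$. Since this intersection is open, there is an integral divisor $G_0=\sum g_iE_i$ with all $g_i>0$ such that no $G_0|_{E_i}$ is pseudo-effective.

Choose an integer $a>0$ such that $(L_1+bG_0)|_{E_i}$ is not pseudo-effective for any real $b\geq a$ and any $i$. Put $G=aG_0$. Suppose that $L_1+G$ has a nonzero polar part, with divisor $D=\sum d_iE_i$. Choose $i$ for which $\lambda=d_i/g_i$ is maximal. Then $\lambda G_0-D$ is effective and does not contain $E_i$. By \eqref{eq: polar},
\[
L_1+(a+\lambda)G_0=(L_1+G+D)+(\lambda G_0-D)
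\]
is pseudo-effective on $E_i$, a contradiction.
\end{proof}

\begin{lemma}\label{le: K-negative}
Suppose that $M$ has a good model and that no $K_M|_{E_i}$ is pseudo-effective. Then $\{E_1,\dots,E_s\}$ is negative, and $mK_M$ has no nonzero polar part along $\mathbf E$ for any $m\geq0$.
\end{lemma}
\begin{proof}
By \eqref{eq: movable}, each $\sigma_{E_i}$ is positive. Given $0\neq D=\sum d_iE_i\geq0$, choose $i$ for which $\lambda=d_i/\sigma_{E_i}$ is maximal, and write
\[
(m+\lambda)K_M=(mK_M+D)+(\lambda N-D)+\lambda(K_M-N).
\]
The last two terms are pseudo-effective on $E_i$, and the left side is not. Hence $(mK_M+D)|_{E_i}$ is not pseudo-effective. The case $m=0$ is negativity. The second assertion follows from \eqref{eq: polar}.
\end{proof}

\begin{lemma}\label{le: smooth disjoint}
Let $M$ be of general type with canonical model $g:M\dashrightarrow Y$. If the $g$-exceptional divisors are smooth and pairwise disjoint, then they form a negative set.
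\end{lemma}
\begin{proof}
Let $E$ be one of them. The fibers of a projective resolution of $Y$ are rationally chain connected \cite{HM07}. So $E$ is uniruled, and $K_E$ is not pseudo-effective. The other components of $N$ do not meet $E$, hence
\[
K_E=(K_M-N)|_E+(\sigma_E+1)E|_E.
\]
By \eqref{eq: movable}, $E|_E$ is not pseudo-effective. Finally, $D|_E=(\mult_ED)\,E|_E$ for every $g$-exceptional divisor $D$.
\end{proof}

Note that a subset of a negative set is negative.

\section{Comparing first cohomology groups}\label{sec: 4}

\begin{proposition}\label{prop: comparison}
Let $p:W\to M$ and $q:W\to Y$ be modifications of compact normal spaces, with $W$ and $M$ smooth. Let $T\subset Y$ be an analytic subset of codimension at least three, and let $\mathbf E$ be the union of the prime divisors of $M$ mapped into $T$. Let $\Bb$ be a line bundle on $W$ such that
\begin{enumerate}
\item $L=p_*\Bb$ is a line bundle and $R^1p_*\Bb=0$,
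\item $q_*\Bb$ is Cohen--Macaulay and $R^1q_*\Bb$ is supported in $T$, and
\item $L$ has no nonzero polar part along $\mathbf E$.
\end{enumerate}
Then the natural map $H^1(Y,q_*\Bb)\to H^1(W,\Bb)=H^1(M,L)$ is an isomorphism.
\end{proposition}
\begin{proof}
By the Leray spectral sequence, it is enough to show that $H^0(Y,R^1q_*\Bb)=0$.

Put $\Theta=q^{-1}(T)$ and let $j:W\setminus\Theta\to W$ be the inclusion. For an open set $U\subset Y$, the Leray spectral sequence with supports gives an exact sequence
\[
H^1_T(U,q_*\Bb)\to H^1_\Theta(q^{-1}U,\Bb)\to H^0_T(U,R^1q_*\Bb)\to H^2_T(U,q_*\Bb).
\]
The outer terms vanish by Theorem \ref{thm: depth}. The local cohomology sheaves of $\Bb$ along $\Theta$ in degrees $0$ and $1$ are $0$ and $j_*j^*\Bb/\Bb$. So we obtain $\Oo_Y(U)$-linear isomorphisms
\begin{equation}\label{eq: R1}
H^0(U,R^1q_*\Bb)\simeq H^0(q^{-1}U,\,j_*j^*\Bb/\Bb),
\end{equation}
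compatible with restriction.

Let $\xi$ be a global section of $j_*j^*\Bb/\Bb$. The coherent sheaf $R^1q_*\Bb$ is supported in $T$, so locally it is killed by a nonzero holomorphic function. By \eqref{eq: R1}, the same function kills $\xi$. Therefore $\xi$ has no essential singularities. Since $W$ is compact, $\xi$ is a section of $\Bb(D')/\Bb$ for some effective divisor $D'$ supported in $\Theta$. By (1),
\[
p_*(\Bb(D')/\Bb)=p_*\Bb(D')/L\subset L(*\mathbf E)/L.
\]
Hence $\xi=0$ by (3).
\end{proof}

\begin{corollary}\label{cor: acyclic bundle}
Let $g:M\dashrightarrow Y$ be a bimeromorphic map from a compact manifold to a projective variety with rational singularities, satisfying {\rm(a)} and {\rm(b)}. Let $H$ be a very ample line bundle with $H^1(Y,H)=0$. Then there is a line bundle $L$ on $M$ such that
\[
L|_{V_{T(g)}}\simeq g^*H,\qquad H^0(M,L)=H^0(Y,H),\qquad H^1(M,L)=0.
\]
\end{corollary}
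\begin{proof}
Put $T=T(g)$, and choose $p$ to be an isomorphism outside $\Ind(g)$. Then all $p$-exceptional divisors lie in $q^{-1}(T)$. Take a general member $H'\in|H|$ and put $L_1=\Oo_M(p_*q^*H')$. Let $L=L_1+G$, with $G$ given by Lemma \ref{le: no polar parts} for the divisors mapped into $T$.

The divisor $q^*H'$ has no $p$-exceptional component. Hence $p^*L=q^*H+G'$ with $G'$ effective and supported in $q^{-1}(T)$. Thus $q_*p^*L=H$. Since $Y$ has rational singularities, $R^1q_*p^*L$ vanishes outside $T$. Apply Proposition \ref{prop: comparison} to $\Bb=p^*L$.
\end{proof}

\begin{remark}
The bundle $L$ is usually far from nef. Adding $G$ does not change its sections, and serves only to remove its first cohomology.
\end{remark}

\begin{corollary}\label{cor: from Y}
Let $M=X_0$ and $Y$ be as in Theorem \ref{thm: class C}, and choose the common resolution so that $q$ is projective. For $m\geq1$ put
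\[
\Aa_m=mp^*K_M-\lceil mF\rceil,\qquad \Bb_m=mp^*K_M+J=K_W+(m-1)p^*K_M.
\]
Then $H^1(W,\Aa_m)\to H^1(W,\Bb_m)=H^1(M,mK_M)$ is surjective.
\end{corollary}
\begin{proof}
A local section of $\omega_Y^{[m]}$, viewed as a meromorphic section of $mp^*K_M$, has divisor at least $mF$. As $J$ and $F$ are $q$-exceptional, it follows that
\[
q_*\Aa_m=q_*\Bb_m=\omega_Y^{[m]}.
\]
This sheaf is Cohen--Macaulay. Over $Y\setminus T$ the bundle $p^*K_M$ is $q$-numerically trivial, so $R^1q_*\Bb_m$ is supported in $T$. By the Grauert--Riemenschneider theorem, $p_*\Bb_m=mK_M$ and $R^1p_*\Bb_m=0$.

By Lemma \ref{le: K-negative} and Proposition \ref{prop: comparison}, the map $H^1(Y,\omega_Y^{[m]})\to H^1(W,\Bb_m)$ is an isomorphism. It factors through $H^1(W,\Aa_m)$.
\end{proof}

\section{Extension theorems and invariance of plurigenera}\label{sec: 5}

\subsection{Extension of line bundles}
The divisor $G$ of Lemma \ref{le: no polar parts} is given only on the central fiber. The next proposition shows that it causes no obstruction to extending $L$, even when $H^2(X_0,\Oo_{X_0})\neq0$. Negativity is not used here.

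\begin{proposition}\label{prop: line bundles}
Let $\pi:X\to\De$ be a smooth family and $g:X_0\dashrightarrow Y$ a bimeromorphic map to a projective variety with rational singularities. Let $T\supset T(g)$ be a closed subvariety of codimension at least three, and put $V=V_T$. Let $L_0$ be a line bundle on $X_0$. Suppose that $L_0|_V$ extends to $V^{(k)}$ for every $k$, or that $H^2(X_0,\Oo_{X_0})=0$. Then $L_0$ extends to $X$ after shrinking $\De$.
\end{proposition}
\begin{proof}
Put $Z=X_0\setminus V$. Since $X_0$ and $Y$ have rational singularities, there are isomorphisms
\[
H^i(X_0,\Oo)\simeq H^i(W,\Oo)\simeq H^i(Y,\Oo),\qquad H^i(V,\Oo)\simeq H^i(Y\setminus T,\Oo),
\]
compatible with restriction. By Theorem \ref{thm: depth}, the map $H^i(X_0,\Oo)\to H^i(V,\Oo)$ is surjective for $i=1$ and injective for $i=2$. This means that $H^2_Z(X_0,\Oo)=0$. Filtering by powers of $t$, we get $H^2_Z(X_0^{(k)},\Oo)=0$. So
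\begin{equation}\label{eq: injective}
H^2(X_0^{(k)},\Oo)\to H^2(V^{(k)},\Oo)
\end{equation}
is injective for all $k$.

Let $c=c_1(L_0)\in H^2(X_0,\Zz)=H^2(X,\Zz)$. Under the first hypothesis, the exponential sequence of $V^{(k)}$ shows that $c$ maps to zero in $H^2(V^{(k)},\Oo)$. By \eqref{eq: injective}, it maps to zero in $H^2(X_0^{(k)},\Oo)$. Under the second hypothesis the latter group is zero.

By Grauert's comparison theorem and Krull's intersection theorem, the image of $c$ in $(R^2\pi_*\Oo_X)_0$ vanishes. After shrinking $\De$, there is thus a line bundle $L$ on $X$ with $c_1(L)=c$.

The bundle $L_0-L|_{X_0}$ comes from $H^1(X_0,\Oo)$. By the Hodge decomposition, the map $H^1(X,\Cc)=H^1(X_0,\Cc)\to H^1(X_0,\Oo)$ is surjective. So this bundle extends to $X$ as a flat bundle, and we twist $L$ by the extension.
\end{proof}

\subsection{Proof of Theorem \ref{thm: stability}, Theorem \ref{thm: general type} and the corollaries}

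\begin{proof}[Proof of Theorem \ref{thm: stability}]
Let $H$ be the given ample line bundle, or any ample line bundle if $H^2(X_0,\Oo)=0$. Replacing $H$ by a multiple, we may assume that it is very ample and that $H^1(Y,H)=0$.

Let $L_0$ be given by Corollary \ref{cor: acyclic bundle}. By Proposition \ref{prop: line bundles} it extends to a line bundle $L$ over a smaller disc. Since $H^1(X_0,L_0)=0$, all the sections of $L_0$ extend to sections of $L$ near $X_0$. They define a map whose differential along the fibers has rank $n$ at a general point of $X_0$. It then has rank $n$ at some point of each nearby fiber, so these fibers are Moishezon.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general type}]
The last assertion is Corollary \ref{cor: condition a}.

Choose $r$ such that $H=rK_Y$ is a very ample line bundle with $H^1(Y,H)=0$. Let $L_0$ be given by Corollary \ref{cor: acyclic bundle}. We show that $L_0$ extends.

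Let $T$ be the union of $T(g)$ and the non-Gorenstein locus of $Y$. It has codimension at least three. Put $Y^\circ=Y\setminus T$ and $V=V_T$. For the modification $g:V\to Y^\circ$ we have
\[
g_*\Oo_V=\Oo_{Y^\circ},\qquad g_*\omega_V=\omega_{Y^\circ},\qquad R^1g_*\Oo_V=R^1g_*\omega_V=0.
\]
Regard $g$ as a continuous map, and put
\[
\Oo_k=g_*\Oo_{V^{(k)}},\qquad \mathcal K_k=g_*(\omega_{X/\De}|_{V^{(k)}}).
\]
By the vanishing above, the filtrations by powers of $t$ induce filtrations on $\Oo_k$ and $\mathcal K_k$ whose graded pieces are $\Oo_{Y^\circ}$ and $\omega_{Y^\circ}$, respectively. In particular, a local generator of $\omega_{Y^\circ}$ lifts to a section of $\mathcal K_k$. Multiplication by this section is an isomorphism on each graded piece, so $\mathcal K_k$ is an invertible $\Oo_k$-module.

The pull-back of $\mathcal K_k^{\otimes r}$ to $V^{(k)}$ is a line bundle extending $g^*H=L_0|_V$. By Proposition \ref{prop: line bundles}, $L_0$ extends over a smaller disc. As in the previous proof, the fibers over some disc $\De'\ni0$ are Moishezon.

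By Theorem \ref{thm: RT}, $P_m(X_t)=P_m(X_0)$ for all $m$ and all $t\in\De'$. The set of $t\in\De$ with $P_m(X_t)\geq P_m(X_0)$ is analytic and contains $\De'$, so it is $\De$. Hence every fiber is of general type, and in particular Moishezon. Now apply Theorem \ref{thm: RT} over $\De$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cases}]
In all three cases (a) holds by Corollary \ref{cor: condition a}. Condition (b) is empty in case (1). It follows from Lemma \ref{le: smooth disjoint} in case (2), and from Lemma \ref{le: K-negative} in case (3).

Suppose that $X_0$ has Picard number one and that $E$ is a $g$-exceptional prime divisor. Then $c_1(E)=c\cdot c_1(K_{X_0})$ in rational cohomology for some $c\in\Qq$. Take $W$ projective. Since $p^*E$ and $F$ are $q$-exceptional,
\[
0=p^*E\cdot(q^*K_Y)^{n-1}=c\,K_Y^n.
\]
So $c=0$. But the nonzero effective divisor $p^*E$ cannot be numerically trivial on $W$.
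\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: b2}]
A manifold of general type with $b_2=1$ has Picard number one. Any two points of $S$ are joined by a finite chain of holomorphic discs. Apply Corollary \ref{cor: cases}(1) to these discs in turn.
\end{proof}

\subsection{Extension of pluricanonical forms}
Let $M=X_0$ and $Y$ be as in Theorem \ref{thm: class C}. By Hironaka's Chow lemma, we can choose the common resolution so that $W$ is K\"ahler and $q$ is projective.

Take $r\geq2$ sufficiently divisible and a general section $\tau\in H^0(M,rK_M)$. By Bertini's theorem,
\[
\di(p^*\tau)=rF+H_\tau
\]
with $H_\tau$ smooth or empty. Let $U\subset M$ be the complement of $\di(\tau)$ and of the set over which $p$ is not an isomorphism. Let $\nu:\tilde U\to U$ be the \'etale cover of degree $r$ given by the $r$-th roots of $\tau$. It may be disconnected. It carries a nowhere vanishing holomorphic $n$-form $\theta$ with $\theta^r=\nu^*\tau$.

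For $2\leq m\leq r$, define
\[
\rho_m:H^1(M,mK_M)\to H^1(\tilde U,\Omega^n_{\tilde U})\to H^{n+1}(\tilde U,\Cc).
\]
The first map is induced by $u\mapsto\nu^*u/\theta^{m-1}$, and the second by the inclusion $\Omega^n[-n]\to\Omega^\bullet$.

\begin{lemma}\label{le: injective}
The map $\rho_m$ is injective for $2\leq m\leq r$.
\end{lemma}
\begin{proof}
Normalize $W$ in $\tilde U$ and resolve by blow-ups outside $\tilde U$. We get a compact K\"ahler manifold $Q\supset\tilde U$ with simple normal crossing boundary $\Sigma$, and a generically finite morphism $h:Q\to W$. Let $\Lambda$ be the reduced $p$-exceptional divisor. We claim that there are maps
\begin{equation}\label{eq: two maps}
\Aa_m\xrightarrow{\ \alpha\ }h_*\Omega^n_Q(\log\Sigma)\xrightarrow{\ \beta\ }\Bb_m(\Lambda),
\qquad \alpha(u)=\frac{\nu^*u}{\theta^{m-1}},\quad\beta(w)=\frac1r\operatorname{Tr}(w\,\theta^{m-1}).
\end{equation}
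Their composition is then the natural inclusion.

A local section $u$ of $\Aa_m$ is an $m$-canonical form on $W$ with divisor at least $m(J+F)$. The multivalued form $\theta$ on $W$ has divisor $J+F+\frac1rH_\tau$. So $u/\theta^{m-1}$ has divisor at least $-\frac{m-1}{r}H_\tau$. As $H_\tau$ is smooth and $m-1<r$, this form is locally square-integrable. It is therefore holomorphic on $Q$, and $\alpha$ is defined.

It suffices to check $\beta$ at a general point of each prime divisor $P\subset W\setminus p^{-1}(U)$. There $h$ is finite, and each branch of a logarithmic form $w$ has at most a simple pole along $P$. View $\theta^{m-1}$ as a multivalued section of $(m-1)p^*K_M$. It is bounded. If $P\subset\di(p^*\tau)$, it vanishes to positive order along $P$, since $m\geq2$. In that case the trace, as a section of $\Bb_m=K_W+(m-1)p^*K_M$, has a pole of order less than one, so it is holomorphic. Otherwise $P\subset\Lambda$, where a simple pole is allowed. This proves the claim.

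Let $c\in\ker\rho_m$. By Corollary \ref{cor: from Y}, $c$ comes from a class $c'\in H^1(W,\Aa_m)$. The class $\rho_m(c)$ is the image of $\alpha(c')$ under
\[
H^1(W,h_*\Omega^n_Q(\log\Sigma))\to H^1(Q,\Omega^n_Q(\log\Sigma))\to H^{n+1}(\tilde U,\Cc).
\]
The first map is injective by the Leray spectral sequence, and the second by Theorem \ref{thm: Deligne}. So $\alpha(c')=0$. By \eqref{eq: two maps}, $c$ maps to zero in $H^1(W,\Bb_m(\Lambda))$. But $p_*\Bb_m(\Lambda)=mK_M$, so $H^1(M,mK_M)$ injects into this group. Hence $c=0$.
\end{proof}

\begin{lemma}\label{le: topological}
Let $A'\to A$ be a surjection of Artinian local $\Cc$-algebras with one-dimensional kernel. Let $V_{A'}$ be a complex space, smooth of relative dimension $n$ over $A'$, with central fiber $V$. The obstruction in $H^1(V,\Omega^n_V)$ to lifting a relative $n$-form from $V_A$ to $V_{A'}$ maps to zero in $H^{n+1}(V,\Cc)$.
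\end{lemma}
\begin{proof}
The obstruction is given by the connecting map of
\[
0\to\Omega^n_V\to\Omega^n_{V_{A'}/A'}\to\Omega^n_{V_A/A}\to0.
\]
Placed in degree $n$, this sequence maps to the corresponding sequence of relative de Rham complexes. By the Poincar\'e lemma, the latter is quasi-isomorphic to the sequence of constant sheaves $0\to\Cc\to A'\to A\to0$. That sequence splits over $\Cc$, so its connecting maps are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: class C}]
Let $A'\to A$ be a surjection of Artinian quotients of $\Oo_{S,0}$ with one-dimensional kernel. We show that sections lift from $X_A$ to $X_{A'}$.

For $m=1$ this follows from Lemma \ref{le: topological} with $V=X_0$. Indeed, $H^1(X_0,\Omega^n)\to H^{n+1}(X_0,\Cc)$ is injective by the Hodge decomposition.

Let $m\geq2$, and choose $r\geq m$ and $\tau$ as above. The \'etale cover $\tilde U$ lifts uniquely to a cover $\tilde U_{A'}$.

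We first lift $\tau$. Suppose that it has been lifted to $\tau_A$ on $X_A$. Then $\nu^*\tau_A$ has a unique $r$-th root $\theta_A$ lifting $\theta$. Local lifts $\tau_i$ of $\tau_A$ to $X_{A'}$ have roots $\theta_i$ lifting $\theta_A$. The kernel of $A'\to A$ is killed by the maximal ideal, so
\[
\nu^*(\tau_i-\tau_j)=r\,\theta^{r-1}(\theta_i-\theta_j).
\]
Thus $\rho_r$ sends the obstruction to lifting $\tau_A$ to $r$ times the image of the obstruction to lifting $\theta_A$. This image is zero by Lemma \ref{le: topological}. By Lemma \ref{le: injective}, $\tau_A$ lifts. By induction on the length, $\tau$ and $\theta$ lift over every Artinian quotient of $\Oo_{S,0}$.

Now let $u_A$ be any section of $\omega^{\otimes m}_{X_A/A}$, with obstruction $o\in H^1(X_0,mK_{X_0})$. Choose a lift $\theta_{A'}$ of $\theta$, and let $\theta_A$ be its reduction. Division by $\theta_{A'}^{m-1}$ identifies $m$-canonical forms with $n$-forms on $\tilde U_{A'}$. Hence $\rho_m(o)$ is the image of the obstruction to lifting $\nu^*u_A/\theta_A^{m-1}$. By Lemmas \ref{le: topological} and \ref{le: injective}, $o=0$.

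Every section of $mK_{X_0}$ therefore has a compatible system of lifts to the infinitesimal neighborhoods of $X_0$. By Grauert's comparison theorem, $(\pi_*\omega_{X/S}^{\otimes m})_0\to H^0(X_0,mK_{X_0})$ is surjective. The remaining assertions follow from the base change theorem in degree zero.
\end{proof}

\subsection{Further discussions}\label{subsec: further}

\begin{example}
Bonavero \cite{Bon96} constructed non-projective Moishezon manifolds $M$ of dimension at least four with Picard group $\Zz$ and with $K_M$ big but not nef. They satisfy Corollary \ref{cor: cases}(1), and the map to the canonical model is not a morphism. By Lemma \ref{le: codim two}, they also satisfy the hypotheses of Theorem \ref{thm: class C}. So does the product of $M$ with a complex torus or a K3 surface. Such a product has intermediate Kodaira dimension, is not K\"ahler, and need not be Moishezon.
\end{example}

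The assumption that $X_0$ is in class $\mathcal C$ cannot be removed from Theorem \ref{thm: class C}. In Nakamura's example \cite{Nak75} the central fiber has trivial canonical bundle, so it is its own good model, and the plurigenera jump. The twistor spaces of \cite{Cam91,LP92} are Moishezon with $H^2(\Oo)=0$ and have non-Moishezon small deformations. So Theorem \ref{thm: stability} is false without hypotheses on $g$.

Our results leave exactly two ways in which Conjecture \ref{conj} could fail. Condition (a) may fail. Then, by Lemmas \ref{le: uniruled} and \ref{le: codim two}, a divisor $E\subset X_0$ with $\sigma_E=1$ is contracted onto a uniruled subvariety of codimension two. Or condition (b) may fail. We do not know whether this second possibility occurs.

\begin{question}
Let $M$ be a compact complex manifold of general type. Do the divisors contracted by the map to the canonical model always form a negative set?
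\end{question}

By Theorem \ref{thm: general type}, a positive answer would prove Conjecture \ref{conj} for all spin manifolds.

\end{document}
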